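# On strongly homogeneous models beyond cofinality logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that consistent theories in the logic with one cofinality quantifier have strongly saturated models. We extend his theorem from definable linear orders to definable ideals and further relations. This gives a fully compact logic, properly stronger than $\mathbb L(Q^{\rm cf}_{<\lambda})$, which still has strongly saturated models. We also show that a family of cofinality quantifiers has the homogeneous model existence property exactly when it divides the regular cardinals into at most two classes. Finally, cofinality logic fails the weak Beth property, which answers a question of Väänänen and Shelah. All proofs are in ZFC.

## §0 Introduction

Our subject is homogeneity and definability in compact extensions of first order logic $\mathbb L$. The starting point is Shelah's paper [Sh750].

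The cofinality quantifiers and their compactness come from [Sh43]; see [CZ] for a full exposition. Homogeneity was introduced in [Sh199] as a tool for studying the Beth property, and Mildenberger [Mi] proved it for $\mathbb L(Q^{\rm cf}_{\omega})$. The strongest earlier result known to us is the main theorem of [Sh750]. Given distinct regular $\kappa,\chi\ge\theta$, it provides a strongly $\theta$-saturated model in which the orders that the theory places inside, respectively outside, the quantifier have cofinality $\kappa$, respectively $\chi$.

The motivation there was the weak Beth property. This says that if a sentence $\varphi(Z)$ has exactly one solution $Z$ in every structure, then $Z$ is explicitly definable. Mekler and Shelah [MkSh] proved this consistent for the quantifier "there are uncountably many". Väänänen asked about the cofinality quantifier, and the problem is left open as Question 0.2 of [Sh750].

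**0.1 Definition.** 1) Let $C$ be a class of regular cardinals. Then $(Q^{{\rm cf}(1)}_Cxy)\varphi$ says that $\varphi$ linearly orders its nonempty domain, with no last element and with cofinality in $C$. For $Q^{{\rm cf}(2)}_C$, linear quasi-orders are allowed. We write $Q^{\rm cf}_C$ for either.

2) Let $\lambda$ be regular and uncountable, and let $x,y$ be finite tuples. Then $M\models(Q^{\rm non}_{<\lambda}xy)\varphi(x;y)$ when the sets $\varphi(b;M)$ form a downward directed family and some set of size $<\lambda$ meets all of them.

So $Q^{\rm non}_{<\lambda}$ says that the dual ideal has uniformity $<\lambda$. About a directed partial order it can express both "there is a cofinal set of size $<\lambda$" and "there is an unbounded set of size $<\lambda$". In particular it expresses $Q^{\rm cf}_{<\lambda}$.

**0.2 Definition.** A model is *strongly $(\mathcal L,\theta)$-homogeneous* if any two sequences of length $<\theta$ with the same $\mathcal L$-type are conjugate under an automorphism. It is *strongly $(\mathcal L,\theta)$-saturated* if it is also $\theta$-saturated for $\mathcal L$-formulas. We omit $\mathcal L$ when it is $\mathbb L$. The logic $\mathcal L$ has the *homogeneous model existence property* if each consistent theory has a strongly $(\mathcal L,\aleph_0)$-homogeneous model.

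We prove the following.

- **(A)** Theorem 1.3 is an existence theorem in which the relations need not be orders. Shelah's theorem is a special case (1.10). Another case is that $\mathbb L(Q^{\rm non}_{<\lambda})$ is compact and has strongly $\theta$-saturated models for all regular $\theta<\lambda$ (1.11). This logic separates structures that no cofinality quantifiers separate (3.6).
- **(B)** Theorem 2.1 determines which families of cofinality quantifiers have homogeneous model existence. The two cofinalities in Shelah's theorem cannot be increased to three.
- **(C)** Theorem 3.1 shows that both versions of $\mathbb L(Q^{\rm cf}_C)$ fail the weak Beth property, for every $C\ne\emptyset,{\rm Reg}$.

In §1, the use of existentially closed chains of models and of their tails is taken from [Sh750]. We use the positive form of existential closure, as in [BP]. What is added is a calculus of small formulas, which replaces the preservation of upper bounds. The free triples of §2 are suggested by Kuratowski's free set theorem. In §3 a predicate is determined by cofinalities of orders defined from that same predicate. Self-reference of this kind goes back to the counterexamples to the full Beth property in [MaSh]; here a solution must also exist in every structure.

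**0.3 Fact** ([Sh43], [CZ, §4]). For $C\neq\emptyset,{\rm Reg}$, the logic $\mathbb L(Q^{\rm cf}_C)$ is compact, and the consistency of a theory does not depend on $C$.

The quasi-order version reduces to the other: add a linear order of the universe and use it to break ties.

**0.4 Observation.** Let $Y$ be a linear quasi-order without last element, and let $p$ be a function on $Y$. If some fibre of $p$ is cofinal, it has the cofinality of $Y$. Otherwise, compare the members of $p[Y]$ by inclusion of the downward closures of their fibres. This is a linear quasi-order without last element, with the cofinality of $Y$.

[Why? In the second case $p$ maps cofinal sets to cofinal sets. Conversely, choosing a bound for each fibre over a cofinal subset of $p[Y]$ gives a cofinal subset of $Y$.]

**0.5 Notation.** The letters $\theta,\kappa,\lambda,\mu,\chi$ denote infinite cardinals, and $|T|$ is the size of the language of $T$. Finitely many sorts are coded by unary predicates. An order spread over finitely many sorts has a cofinal part in one of them. So we may and do assume that each cofinality quantifier binds two variables of a single sort.

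## §1 On strongly homogeneous models with scales

In this section variables and parameters stand for finite tuples.

**1.1 Definition.** Let $\varphi(x;y)$ be a formula with parameters in $M$.

1) It is *$\lambda$-small* if there is a set $Y$ of size $<\lambda$ such that for all $b_1,\dots,b_n$ some $c\in Y$ satisfies $\bigwedge_i\varphi(b_i;c)$.

2) It is *$\lambda$-bounding* if for every set $B$ of size $<\lambda$ there is $c$ with $\varphi(b;c)$ for all $b\in B$.

3) A *$\kappa$-scale* for it is a sequence $\langle c_\alpha:\alpha<\kappa\rangle$ such that, for each $b$, we have $\varphi(b;c_\alpha)$ for all large enough $\alpha$.

4) It is *plain* if $x$ is empty.

**1.2 Definition.** A quadruple $(T,\Phi,S,\Psi)$ is *suitable* when:

- (a) $T$ is a complete first order theory.
- (b) $\Phi$ is a set of formulas $\varphi(x;y;z)$, with $z$ reserved for parameters. It contains the plain formulas. It is closed under renaming, under identifying or adding dummy $y$-variables or $z$-variables, and under conjunction. In conjunctions the $x$-variables are always first made disjoint.
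- (c) $S$ assigns a formula $S\varphi(z)$ to each $\varphi\in\Phi$.
- (d) $\Psi$ is any set of formulas $\eta(w;u;v)$, with $v$ reserved for parameters.
- (e) For some regular $\lambda$, every finite set of the following *demands* is met in some structure:
  - the sentences of $T$;
  - for $\varphi\in\Phi$: for all $a$, $S\varphi(a)$ holds iff $\varphi(x;y;a)$ is $\lambda$-small;
  - for $\eta\in\Psi$: for all $d$, $\eta(w;u;d)$ is $\lambda$-bounding.

**1.3 Theorem.** *Let $(T,\Phi,S,\Psi)$ be suitable. Let $\kappa,\chi$ be regular, $\theta\le\min\{\kappa,\chi\}$, and $\mu=\mu^{<\theta}\ge|T|+\kappa+\chi$. Then $T$ has a model $M$, of cardinality $\mu$ unless the models of $T$ are finite, such that:*

- *(a) $M$ is strongly $\theta$-homogeneous, and strongly $\theta$-saturated if $\mu\ge2^{|T|}$;*
- *(b) if $\varphi\in\Phi$ and $M\models S\varphi(a)$, then $\varphi(x;y;a)$ has a $\kappa$-scale;*
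- *(c) if $\eta\in\Psi$ and $d\in M$, then $\eta(w;u;d)$ has a $\chi$-scale.*

*Remark.* No order relation between $\kappa,\chi,\lambda$ is assumed. The proof uses neither forcing nor absoluteness.

Fix a suitable quadruple. Add to $\Psi$ every formula whose demand follows from finitely many of the given demands; this preserves suitability. In a model of $T$, call an instance $\varphi(x;y;a)$ of a member of $\Phi$ *small* if $S\varphi(a)$ holds. A set of instances is *small* if all its finite conjunctions are.

**1.4 Fact.** The following hold in models of $T$, with $\psi$ plain.

1) Smallness depends only on the relation defined, and dummy variables do not affect it. A small $\varphi$ satisfies $\forall x\exists y\,\varphi$. A plain formula is small iff it is satisfiable.

2) Dropping conjuncts preserves smallness. A conjunction of small formulas with no common variables is small.

3) If $\varphi$ is small, then so is $\varphi\wedge\psi$ or $\varphi\wedge\neg\psi$.

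4) If $\varphi\wedge\exists y'\psi$ is small, where $y'$ does not occur in $\varphi$, then so is $\varphi\wedge\psi$. If $\varphi\wedge y_1=y_2$ is small, then so is the result of identifying $y_1,y_2$ in $\varphi$.

5) Members of $\Psi$ satisfy $\forall v\forall w\exists u\,\eta$. The set $\Psi$ is closed under identifying or adding dummy $w$-variables, and under passing from $\eta$ to $\bigwedge_{i<n}\eta(w_i;u;v)$.

6) If $\varphi(x;y;z)\in\Phi$ and $\eta(y;u;v)\in\Psi$, then $\Psi$ contains
$$\eta'(z;u;v):=\ S\varphi(z)\to S(\varphi\wedge\eta)(z,u,v).$$
Inside $\varphi\wedge\eta$, we treat $\eta$ as plain, with parameter variables $u,v$.

*Proof.* As $T$ is complete, it contains every first order consequence of finitely many demands. So it suffices to check these statements for the notions of 1.1.

For (2), take the product of the witnessing sets. For (3), suppose a witness $Y$ for $\varphi$ fails for both formulas. The two finite sets of $b$'s showing this together show that it fails for $\varphi$. For (4), choose a value of $y'$, where possible, for each member of the witness, or delete the repeated coordinate. Parts (1) and (5) are immediate.

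For (6), fix $d$, and let fewer than $\lambda$ tuples $a$ be given. For those satisfying $S\varphi$, choose witnesses $Y_a$. Since $\lambda$ is regular, some $e$ satisfies $\eta(c;e;d)$ for all $c\in\bigcup_aY_a$. Then $Y_a$ also witnesses that $\varphi(x;y;a)\wedge\eta(y;e;d)$ is $\lambda$-small. $\square_{1.4}$

For $M\prec N$, we write ${\rm tp}(N/M)$ in variables $y_c$, $c\in N$, and regard it as a set of plain formulas.

**1.5 Claim.** 1) Let $\Sigma$ be small over $M\models T$, in variables $y_i$, $i\in I$. There are $N\succ M$ and $c_i\in N$ such that, after substituting $y_{c_i}$ for $y_i$, the set $\Sigma\cup{\rm tp}(N/M)$ is small.

2) Let $\Sigma\supseteq{\rm tp}(N/M)$ be small over $M$, in the variables $y_c$. If $\varphi(x;y_c)\in\Sigma$, then $N\models\varphi(b;c)$ for all $b\in M$. If $N\prec N'$, then $\Sigma\cup{\rm tp}(N'/M)$ is small.

*Proof.* 1) Take a maximal set $p$ of plain formulas over $M$ in the $y_i$ such that $\Sigma\cup p$ is small. By 1.4(1)–(3), it is a complete type. Realize it and apply 1.4(4).

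2) If $\neg\varphi(b;c)$ held, then $\varphi(x;y_c)\wedge\neg\varphi(b;y_c)$ would be small, contradicting 1.4(1) at $x=b$. The last assertion follows from 1.4(4). $\square_{1.5}$

**1.6 Definition.** 1) A *tower* $\bar M$ on an interval $[\delta,\gamma)\subseteq\kappa$ consists of an elementary chain $\langle M_\alpha:\delta\le\alpha<\gamma\rangle$ of models of $T$, not necessarily continuous, together with relations
$$R_{\varphi,\alpha}(a,c)\qquad(\varphi\in\Phi,\ a\in M_\alpha,\ c\in M_{\alpha+1}).$$
When $R_{\varphi,\alpha}(a,c)$ holds, call $\varphi(x;y_c;a)$ a *promise* at level $\alpha+1$. Put $M_{<\alpha}=\bigcup_{\beta<\alpha}M_\beta$. We require, for $\delta<\alpha<\gamma$, that the following set be small:
$$\Sigma_\alpha={\rm tp}(M_\alpha/M_{<\alpha})\cup\{\text{promises at level }\alpha\}.$$

2) We view a tower as a many-sorted structure with one sort for each level. The inclusions between levels are function symbols. The relations $R_{\varphi,\alpha}$, and all formulas of $T$ within one sort, are atomic. A *morphism* is a homomorphism. Equivalently, it is an elementary map of the unions which sends $M_\alpha$ into $N_\alpha$ and preserves each $R_{\varphi,\alpha}$. We often rename so that a morphism is an inclusion.

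3) A *pp-formula* is an existentially quantified conjunction of atomic formulas. A tower $\bar M$ on $[\delta,\kappa)$ is *closed* if, for every morphism $g:\bar M\to\bar N$ and pp-formula $\epsilon$, $\bar N\models\epsilon(ga)$ implies $\bar M\models\epsilon(a)$.

**1.7 Fact.** The towers on $[\delta,\kappa)$ form, up to isomorphism, an elementary class. Unions along chains of morphisms preserve being a tower and being closed. Every tower of size $\le\mu$ has a morphism to a closed tower of size $\le\mu$.

*Proof.* Smallness of a finite part of $\Sigma_\alpha$ is expressed by a formula $S\varphi$ and involves finitely many elements and levels. This, and the fact that a pp-formula has finitely many parameters, gives the first two assertions.

For the last, list the at most $\mu$ pp-formulas with parameters. Make each in turn true by a morphism if this is possible, using Löwenheim–Skolem to keep the size $\le\mu$. Repeat $\omega$ times. $\square_{1.7}$

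**1.8 Claim.** Let $\bar M^i$, $i\in I$, be towers on $[\delta,\kappa)$. Let $\bar N$ be a tower on $[\delta,\gamma)$, where $\delta<\gamma<\kappa$, and let $g_i:\bar M^i{\restriction}[\delta,\gamma)\to\bar N$ be morphisms.

1) We can prolong $\bar N$ to $[\delta,\kappa)$ so that every $g_i$ extends to a morphism on $\bar M^i$.

2) Let $\Sigma$ be a small set over $N_{<\gamma}$ including the sets $g_i(\Sigma^i_\gamma)$, written in disjoint variables. In (1) we can arrange that the plain formulas of $\Sigma$ are realized in $N_\gamma$, with the variable of $c\in M^i_\gamma$ interpreted by $g_i(c)$. If $\gamma$ is a successor, all members of $\Sigma$ can be made promises.

*Proof.* Proceed by recursion on $\alpha\ge\gamma$. The sets $g_i(\Sigma^i_\alpha)$, obtained by moving the parameters, are small over $N_{<\alpha}$. By 1.4(2), so is their union in disjoint variables. Apply 1.5(1) to this union, or to $\Sigma$ when $\alpha=\gamma$. We get $N_\alpha$ and elementary maps $M^i_\alpha\to N_\alpha$ extending the previous maps. Take the resulting instances of the required formulas as the promises. $\square_{1.8}$

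**1.9 Claim.** Let $\bar M$ be closed on $[\delta,\kappa)$.

1) Every tail $\bar M{\restriction}[\beta,\kappa)$ is closed.

2) Sequences from $M_\delta$ with the same type in $M_\delta$ satisfy the same pp-formulas in $\bar M$.

3) If $a\in M_\alpha$ and $S\varphi(a)$ holds, then $R_{\varphi,\alpha}(a,c)$ holds for some $c$.

4) If $\eta\in\Psi$, $d\in M_\delta$ and $m\in\bigcup_\alpha M_\alpha$, then $\eta(m;e;d)$ holds for some $e\in M_\delta$.

*Proof.* 1) Let the tail be included in $\bar N$ by a morphism. Put the levels of $\bar M$ below $\beta$ underneath $\bar N$, keeping the promises of $\bar M$ at levels $\le\beta$. By 1.5(2), the result is a tower. Now use that $\bar M$ is closed.

2) For such sequences $\bar a,\bar b$, choose elementary maps $g_0,g_1:M_\delta\to N_\delta$ with $g_0\bar a=g_1\bar b$. By 1.8, they extend to morphisms from $\bar M$ into one tower. Both preserve and reflect pp-formulas.

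3) Add $\varphi(x;y;a)$, in new variables, to $\Sigma_{\alpha+1}$. The result is small by 1.4(2). By 1.8(2), some morphism makes $\exists y\,R_{\varphi,\alpha}(a,y)$ true. Hence it is already true in $\bar M$.

4) Use induction on $\alpha$ with $m\in M_\alpha$, for all $\eta$ simultaneously. For $\alpha=\delta$, use 1.4(5).

Let $\alpha>\delta$, and let $\varphi(x;y;a)$ be a finite conjunction from $\Sigma_\alpha$, with $y$ including $y_m$. The tuple $a$ lies at a level below $\alpha$. Apply the induction hypothesis to $a$ and the formula $\eta'$ of 1.4(6). It gives $e\in M_\delta$ such that $\varphi(x;y;a)\wedge\eta(y_m;e;d)$ is small.

By compactness, there are an elementary extension $\bar N$ of the many-sorted structure $\bar M$ and $e\in N_\delta$ such that $\Sigma_\alpha\cup\{\eta(y_m;e;d)\}$ is small. Prolong $\bar N{\restriction}[\delta,\alpha)$ by 1.8(2), using this set. The resulting morphism $g$ on $\bar M$ fixes $d$ and satisfies $\eta(gm;e;d)$. The statement that such an $e$ exists at level $\delta$ is a pp-formula, so it holds in $\bar M$. $\square_{1.9}$

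**Proof of Theorem 1.3.** Call a sort-preserving partial map of a tail of a closed tower *good* if it preserves and reflects the pp-formulas of that tail. By 1.9(1), a good map remains good in every closed tower that includes the given one by a morphism.

We build a continuous chain $\langle\bar M^\xi:\xi<\chi\rangle$ of closed towers on $[0,\kappa)$, each of size $\le\mu$. To start, take a model of $T$ of size $\mu$, or a finite one, form the constant tower without promises, and apply 1.7.

Suppose $\bar a,\bar b\in M^\xi_\delta$ have length $<\theta$ and the same type. At stage $\xi$ we then start an increasing sequence of good maps of the $\delta$-tail. Its first member is $\bar a\mapsto\bar b$, which is good by 1.9(1),(2). At most $\mu$ sequences are ever started. At limit stages, take unions of the towers and of the maps.

Given $\bar M^\xi$, choose an elementary extension $\bar N$ of size $\le\mu$ such that:

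- $(*)_1$ For each current good map $f$, the map $f$ (if $\xi$ is even) or $f^{-1}$ (if $\xi$ is odd) extends to a morphism from the relevant tail of $\bar M^\xi$ into that of $\bar N$.
- $(*)_2$ For each $\eta\in\Psi$ and $d$ from $\bar M^\xi$, some $e$ from $\bar N$ satisfies $\eta(m;e;d)$ for all $m$ from $\bar M^\xi$.
- $(*)_3$ If $\mu\ge2^{|T|}$, every type over a subset of $M^\xi_\delta$ of size $<\theta$ is realized in $N_\delta$.

[Why is this possible? We must realize at most $\mu$ types, each in at most $\mu$ variables. For $(*)_1$, take the positive atomic diagram of the tail. Replace the elements in the domain of the map by their images, and the other elements by variables. This is finitely satisfiable because the map is good. For $(*)_2$, finite satisfiability follows from 1.4(5) and 1.9(4), applied to a tail whose first level contains $d$. For $(*)_3$, use $2^{|T|+|A|}\le\mu$ for $|A|<\theta$.]

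By 1.7, include $\bar N$ in a closed tower $\bar M^{\xi+1}$. The morphisms from $(*)_1$ are good as partial maps of $\bar M^{\xi+1}$, since their domains are closed. Use them, or their inverses when $\xi$ is odd, to continue the sequences.

Let $\bar M$ be the union tower and $M=\bigcup_\alpha M_\alpha$. Each sequence of good maps has as its union an automorphism of a tail of $\bar M$, and so gives an automorphism of $M$. Every subset of $M$ of size $<\theta$ lies in some $M^\xi_\delta$. Together with $(*)_3$, this proves (a).

For (b), let $a\in M^\xi_\delta$. By 1.9(3), for each $\alpha\ge\delta$ there is $c_\alpha$ with $R_{\varphi,\alpha}(a,c_\alpha)$ in $\bar M^\xi$, hence in $\bar M$. By 1.5(2), $\varphi(b;c_\alpha;a)$ holds for every $b\in M_\alpha$. This gives a $\kappa$-scale. For (c), the elements supplied by $(*)_2$ at successive stages give a $\chi$-scale. $\square_{1.3}$

Let $T^*$ be a maximal finitely satisfiable theory in one of our logics. Its *first order form* $T$ is obtained by naming every formula with a predicate and taking the first order sentences whose translations lie in $T^*$. It is a complete first order theory.

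**1.10 Conclusion** (the theorem of [Sh750]). Let $T$ be the first order form of a complete consistent $\mathbb L(Q^{\rm cf}_C)$-theory, where $C\ne\emptyset,{\rm Reg}$. For cardinals as in 1.3, there is a model as in 1.3(a) with the following property. A definable order without last element has cofinality $\kappa$ if the corresponding predicate declares its cofinality to be in $C$, and has cofinality $\chi$ otherwise.

*Proof.* For a definable family $\le_z$, consider the formula
$$y\in{\rm Dom}(\le_z)\ \wedge\ (x\in{\rm Dom}(\le_z)\to x\le_zy).$$
Let $\Phi$ be generated by the plain formulas and these formulas, each made identically true unless $\le_z$ is an order of the first kind. Let $\Psi$ consist of the corresponding formulas for the second kind. Put $S\varphi=\forall x\exists y\,\varphi$.

By 0.3, the theory has a model under the interpretation $C=\{\aleph_0\}$. There each instance of a member of $\Phi$ defines a directed family with a countable base. Such a family is $\aleph_1$-small iff all its members are nonempty. The instances of $\Psi$ are $\aleph_1$-bounding. So 1.3 applies. Finally, a scale of regular length in an order without last element gives its cofinality. $\square_{1.10}$

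**1.11 Conclusion.** *Let $\lambda$ be regular and uncountable. The logic $\mathcal L=\mathbb L(Q^{\rm non}_{<\lambda})$ is fully compact. Moreover, let $T^*\subseteq\mathcal L(\tau)$ be finitely satisfiable, let $\theta<\lambda$ be regular, and let $\mu=\mu^{<\theta}\ge2^{|\tau|+\aleph_0}+\lambda$. Then $T^*$ has a strongly $(\mathcal L,\theta)$-saturated model which is finite or of cardinality $\mu$.*

*Proof.* We may assume $T^*$ is maximal. Let $T$ be its first order form. Let $\Phi$ consist of the formulas all of whose instances define directed families, according to $T$. Let $S\varphi$ be the predicate for $(Q^{\rm non}_{<\lambda}xy)\varphi$, or $\exists y\,\varphi$ if $\varphi$ is plain. Let $\Psi$ consist of the formulas
$$\eta(y;x;z):=S\varphi(z)\vee\neg\varphi(x;y;z)\qquad(\varphi\in\Phi).$$
A directed family fails to be $\lambda$-small exactly when every set of size $<\lambda$ misses one of its members. So the natural expansions of models of finite parts of $T^*$ witness suitability.

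Apply 1.3 with $\kappa=\theta$ and $\chi=\lambda$. If $S\varphi(a)$ holds, the $\kappa$-scale meets every set $\varphi(b;M;a)$. If it fails, the $\lambda$-scale for $\eta$ shows that no set of size $<\lambda$ does so.

An arbitrary formula under the quantifier can be replaced by a member of $\Phi$, by conjoining the first order statement that its family is directed. Hence, by induction on formulas, each predicate of $T$ defines in $M$ the same set as the $\mathcal L$-formula it names. $\square_{1.11}$

The bound on $\theta$ is necessary: a model with a definable order of cofinality $<\lambda$ is not $\lambda$-saturated.

## §2 On three cofinalities

Let $\mathbf C$ be a set-indexed family of classes of regular cardinals. Call two regular cardinals *$\mathbf C$-equivalent* if they belong to the same members of $\mathbf C$.

**2.1 Theorem.** *The logic $\mathbb L(Q^{\rm cf}_C:C\in\mathbf C)$ has the homogeneous model existence property iff there are at most two $\mathbf C$-equivalence classes.*

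**2.2 Definition.** We use sorts $K$ and $L_i,X_i$ for $i=1,2,3$. Let $\sigma$ be the first order sentence saying the following, where $\{i,j,k\}=\{1,2,3\}$.

- (a) $K$ has two elements, called colours. Each $L_i$ is a linear order without last element, and $h$ maps $X_i$ onto $L_i$.
- (b) Each pair $x\in X_j$, $y\in X_k$ has a value $f(x,y)=f(y,x)\in L_i$ and a colour $c(x,y)=c(y,x)\in K$.
- (c) Call $(x_1,x_2,x_3)\in X_1\times X_2\times X_3$ *free* if $h(x_i)>f(x_j,x_k)$ for each $i$. The three pairs in a free triple have the same colour.

**2.3 Claim.** If $M\models\sigma$ and the cardinals $\kappa_i={\rm cf}(L_i)$ are distinct, then every automorphism of $M$ fixes both colours.

*Proof.* By symmetry, assume $\kappa_1<\kappa_2<\kappa_3$. Call an ultrafilter $U_i$ on $X_i$ *appropriate* if it contains all sets $\{x:h(x)>l\}$, $l\in L_i$, and some set $Y_i$ of size $\kappa_i$. Such ultrafilters exist. For any appropriate $U_1,U_2,U_3$:

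$(*)$ For $U_3$-most $x_3$, for $U_2$-most $x_2$, for $U_1$-most $x_1$, the triple is free.

[Why? Take $x_3$ with $h(x_3)$ above $f[Y_1\times Y_2]$. Then take $x_2\in Y_2$ with $h(x_2)$ above $f[Y_1\times\{x_3\}]$. Both sets are bounded, by their sizes. Finally take $x_1\in Y_1$ with $h(x_1)>f(x_2,x_3)$.]

Consequently
$$\lim_{U_2}\lim_{U_1}c(x_1,x_2)=\lim_{U_3}\lim_{U_1}c(x_1,x_3)=\lim_{U_3}\lim_{U_2}c(x_2,x_3).$$
Each ultrafilter is absent from one of these expressions. So the common value is the same for all appropriate choices. Automorphisms preserve appropriateness, so they fix this colour, and therefore the other one too. $\square_{2.3}$

**2.4 Claim.** For all regular $\kappa_1,\kappa_2,\kappa_3$ there is $M\models\sigma$ with $L_i=\kappa_i$ in which the two colours satisfy the same formulas, even when all cofinality quantifiers are allowed.

*Proof.* Put $K=\{0,1\}$ and $\mu=\kappa_1+\kappa_2+\kappa_3$. We construct $X=X_1\cup X_2\cup X_3$.

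For finite $A\subseteq X$, the *profile* of $x\in X_i\setminus A$ over $A$ consists of $i$, $h(x)$, and the values $f(x,a),c(x,a)$ for $a\in A\setminus X_i$. A proposed profile is *legal* if it makes 2.2(c) true on $A\cup\{x\}$.

Add points one at a time, in $\omega$ rounds of length $\mu$, so that each legal profile over each finite set is realized $\mu$ times. Suppose $x$ is added to realize a profile over $A_x$. For each earlier $y\notin A_x$ of another sort, put $c(x,y)=0$. Choose $f(x,y)$ so that $f(x,y)\ge h(a)$ for all $a\in A_x\cup A_y$ of the third sort.

To verify 2.2(c), consider a triple whose points were added in the order $z,y,x$.

- If $y,z\in A_x$, use legality.
- If exactly one of $y,z$ lies in $A_x$, the choice of $f$ makes the triple non-free.
- If neither does and $z\in A_y$, then $f(x,y)\ge h(z)$, so the triple is not free.
- In the remaining case all three pairs have colour $0$.

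Thus $M\models\sigma$. Let $\mathcal G$ be the set of isomorphisms between substructures which fix each $L_i$ pointwise, exchange the colours, and are defined on just finitely many points of $X$. It is nonempty.

Let $g\in\mathcal G$ have $X$-domain $A$. Exchanging the colours preserves legality, so $g$ matches the legal profiles over $A$ with those over $g[A]$. Each has exactly $\mu$ realizations. Extend $g$ to a permutation $G$ of $M$ by matching these realizations bijectively.

No value is attached to a pair from a single $X_i$. Hence, for any $x,y$ of one sort, the restriction of $G$ to ${\rm Dom}(g)\cup\{x,y\}$ lies in $\mathcal G$.

It follows by induction that all members of $\mathcal G$ preserve all formulas. Indeed, suppose they preserve $\varphi$, and let $\bar a\in{\rm Dom}(g)$. On each sort, $G$ is an isomorphism between the relations $\varphi(x,y,\bar a)$ and $\varphi(x,y,g\bar a)$. This handles both $\exists$ and the cofinality quantifiers, by 0.5. $\square_{2.4}$

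**Proof of Theorem 2.1.** With one class, the logic is equivalent to $\mathbb L$. With two, it is equivalent to a logic with one cofinality quantifier, and 1.10 applies.

Otherwise, choose pairwise inequivalent $\kappa_1,\kappa_2,\kappa_3$, and take the complete theory of the structure in 2.4. In every model of this theory, the three cofinalities are distinct and the two colours have the same type. By 2.3, the colours are not conjugate. $\square_{2.1}$

## §3 On the weak Beth property

Fix $C$, regular cardinals $\kappa_0\in C$ and $\kappa_1\notin C$, and put $\mathcal L=\mathbb L(Q^{{\rm cf}(2)}_C)$.

**3.1 Theorem.** *There are a finite vocabulary $\tau$, a new unary predicate $Z$, and a sentence $\varphi(Z)$ of $\mathbb L(Q^{{\rm cf}(1)}_C)$ such that:*

- *(a) every $\tau$-structure has exactly one expansion satisfying $\varphi(Z)$;*
- *(b) no formula of $\mathcal L(\tau)$ defines $Z$ in all these expansions.*

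We arrange structures along a discrete line. Each has a cofinality which the logic cannot measure directly. Neighbours have the same cofinality, and the two ends have different ones. These cofinalities determine a cut in the line, and any cut suffices to measure all of them.

**3.2 Definition.** Let $\psi\in\mathbb L(Q^{{\rm cf}(1)}_C)$, in a finite relational vocabulary $\tau$, say the following.

- (a) There are two sorts, $L$ and $D$. The sort $L$ is a discrete linear order with first element $0$ and last element $\top\ne0$. A function $\ell$ maps $D$ onto $L$, with fibres $D_t$.
- (b) Each fibre carries a linear order $<$ and relations $R_i$, $i\in L$, given by one ternary predicate. These relations do not hold between different fibres. The $R_i$ increase with $i$, and in each fibre:
  - $xR_0y$ or $yR_0x$, for all $x,y$;
  - $xR_iy$ and $yR_iz$ imply $xR_{i+1}z$, for $i\ne\top$;
  - writing $x\ll y$ for $\neg\,yR_\top x$, every $x$ has some $x^+$ such that $zR_\top x$ implies $z\ll x^+$.
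- (c) A relation $s$ is the union of the graphs of bijections $D_t\to D_{t+1}$, one for each $t\neq\top$, preserving and reflecting $<$ and every $R_i$.
- (d) Call $Y\subseteq D_t$ *dominating* if every $x\in D_t$ is $\ll$ some member of $Y$. There is a predicate $P\subseteq D_0\cup D_\top$ whose part in each of these two fibres is dominating and linearly ordered by $\ll$. The cofinality of $P\cap D_0$ is in $C$, and that of $P\cap D_\top$ is not.

A *separator* is a set $Z\subseteq L$ such that $0\in Z$, $\top\notin Z$, and $t\in Z\Leftrightarrow t+1\in Z$ for $t\ne\top$. A *cut* is a separator which is an initial segment. Each separator $Z$ defines the cut $I(Z)=\{i:[0,i]\subseteq Z\}$.

**3.3 Claim.** In a model of $\psi$, let $d(t)$ be the least size of a dominating subset of $D_t$.

1) The set $Z^*=\{t:d(t)\in C\}$ is a separator.

2) From any cut $I$ and any $t$, one can define, uniformly and in first order logic, a linear order $\le_{I,t}$ on $D_t$ with no last element and with cofinality $d(t)$.

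*Proof.* Note that $x\ll y$ implies $xR_0y$, and that $x\ll x^+$.

1) By 3.2(c), $d(t)=d(t+1)$. It remains to show $d(t)={\rm cf}(P\cap D_t)$ at the two ends.

If $Y$ is cofinal in $P\cap D_t$, every $x\in D_t$ satisfies $xR_1y$ for some $y\in Y$. So $\{y^+:y\in Y\}$ is dominating. Conversely, let $Y$ be dominating, and choose $p_y\in P$ with $y\ll p_y$. If $p\ll y\ll p_y$, then $pR_\top p_y$, so $p_y\not\ll p$. Thus the $p_y$ are cofinal.

2) Put $x\preceq y$ iff $xR_iy$ for some $i\in I$. Since $I$ is closed under successor, this is a linear quasi-order. Also $x\ll y$ implies that $x$ is strictly below $y$. So there is no last element, and dominating sets are cofinal. If $Y$ is cofinal, then $\{y^+:y\in Y\}$ is dominating. Hence the cofinality is $d(t)$. Obtain $\le_{I,t}$ by breaking ties with $<$. $\square_{3.3}$

**Proof of Theorem 3.1(a).** Let $\varphi(Z)$ say: if $\psi$ fails, then $Z$ is empty; if $\psi$ holds, then $Z$ is a separator and
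$$(\forall t\in L)\ \big[\,Z(t)\leftrightarrow(Q^{{\rm cf}(1)}_Cxy)\ x\le_{I(Z),t}y\,\big].$$
For every separator $Z$, the right side defines $Z^*$, by 3.3(2). By 3.3(1), $Z^*$ is therefore the unique solution. $\square_{3.1(a)}$

For (b) we first construct the fibres. Let $\mathcal K$ be the class of finite sets with an antisymmetric function $\delta(x,y)\in\mathbb Z$ satisfying
$$|\delta(x,y)+\delta(y,z)+\delta(z,x)|\le1.$$
We use the vocabulary of binary predicates "$\delta(x,y)\le k$", for $k\in\mathbb Z$.

This class has disjoint amalgamation. It suffices to amalgamate $A\cup\{b\}$ and $A\cup\{c\}$. Any two numbers $\delta(b,a)+\delta(a,c)$, $a\in A$, differ by at most $2$, since their difference is a sum of two triangle sums. Choose $\delta(b,c)$ within $1$ of all of them.

Let $H$ be the Fraïssé limit. For an ordinal $\rho>0$, let $H_\rho$ consist of $\rho$ successive copies of $H$. When $x$ is in an earlier copy than $y$, put $\delta(x,y)=-\infty$ and $\delta(y,x)=+\infty$. Let $T_H$ be the common first order theory of the $H_\rho$.

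**3.4 Claim.** $T_H$ is complete and eliminates quantifiers. In its models, every linear quasi-order on a set of elements, definable with parameters, has finitely many equivalence classes.

*Proof.* In any model, the predicates determine $\delta$ with values in $\mathbb Z\cup\{\pm\infty\}$. Finiteness of $\delta$ is an equivalence relation. Its classes, the *blocks*, are linearly ordered by $\delta=-\infty$. Each block realizes every one-point extension in $\mathcal K$ of each of its nonempty finite subsets. In an $\aleph_0$-saturated model, the order of blocks is dense without endpoints. So finite partial isomorphisms between such models have the back-and-forth property. This proves the first assertion.

Work in an $\aleph_0$-saturated model. Let the quasi-order be defined over a finite set $A$ by a quantifier-free formula using only predicates with $|k|\le m$. Write $\sim$ for its equivalence relation. We show that distinct $c,c'$ in its domain with the same type over $A$ satisfy $c\sim c'$. We may assume $r=\delta(c,c')\ge0$.

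If $r=0$, then $(c,c')$ and $(c',c)$ have the same type over $A$. So $c\sim c'$.

If $0<r<\infty$, choose a new point $c''$ in their block with the same values to $A$, and with $\delta(c,c'')=0$ and $\delta(c'',c')=r-1$. This is an extension in $\mathcal K$. The triangle $c,c'',c'$ has sum $-1$. If some $a\in A$ lies in the block, the triangle $c,c',a$ gives $r=1$, so $c'',c',a$ has sum $0$. The other new triangles have sum $0$ or copy old ones. By induction on $r$, $c\sim c''\sim c'$.

If $r=\infty$, the block of $c$ misses $A$. Choose $c''$ with $\delta(c,c'')=m+1$. It has the type of $c$ over $A$, so $c\sim c''$. The defining formula does not distinguish $(c,c'')$ from $(c,c')$, in either order. Hence $c\sim c'$.

Thus there are at most $2^{\aleph_0}$ classes in every elementary extension. By compactness, there are finitely many. $\square_{3.4}$

Choose a linear order $J$ without endpoints and a map $\pi:J\to H_\rho$ with two properties. Every fibre of $\pi$ is dense, and every open interval with endpoints in $J\cup\{\pm\infty\}$ has cofinality and coinitiality $\omega$. To obtain $J$, work in $\omega$ steps. At each step insert an arbitrarily ordered copy of the set $H_\rho$ at both ends and immediately on each side of every existing point.

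Let $F_\rho=(J,<,R_i)_{i<\omega}$, where
$$xR_iy\iff\delta(\pi x,\pi y)\le2^i-1.$$

**3.5 Claim.** All the $F_\rho$ satisfy the same sentences, even when all cofinality quantifiers are allowed.

*Proof.* Consider the two-sorted structure $(J,<,H_\rho,\pi)$. Each first order formula is equivalent, independently of $\rho$, to a Boolean combination of order relations between $J$-variables and $T_H$-formulas in $H_\rho$-variables and terms $\pi x$. Indeed, a quantified $J$-variable either equals another variable or lies in an open interval, where its image under $\pi$ is arbitrary. So the $F_\rho$ are elementarily equivalent.

It now suffices to show that every first order definable linear quasi-order without last element on a set $Y\subseteq J$ has cofinality $\omega$. Then the cofinality quantifiers can be eliminated inductively, independently of $\rho$.

Passing to a cofinal part, assume that $Y$ lies in one open interval $U$ determined by the parameters. Compare members of $\pi[Y]$ by inclusion of the downward closures of their fibres in $Y$. This linear quasi-order is definable in $H_\rho$, so by 3.4 it has a greatest element $h$.

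The fibre over $h$ is then cofinal in $Y$, and it equals $U\cap\pi^{-1}(h)$. On this fibre, the given quasi-order depends only on $<$. Having no last element, it is $\le$ or $\ge$. Both have cofinality $\omega$. $\square_{3.5}$

**3.6 Conclusion.** $Q^{\rm non}_{<\lambda}$ is not definable from cofinality quantifiers.

*Proof.* For regular $\rho$, the sets $\{y:\neg\,yR_0x\}$ in $F_\rho$ form a directed family. A set meets all of them iff its image under $\pi$ meets unboundedly many copies of $H$. So $Q^{\rm non}_{<\lambda}$ separates $F_\omega$ from $F_\lambda$. Now use 3.5. $\square_{3.6}$

**Proof of Theorem 3.1(b).** For $1\le n<\omega$, let $W_n$ have three sorts: the order $L=\{0,\dots,n\}$ and the structures $F^e=F_{\kappa_e}$, $e=0,1$. On $F^e$ keep $<$ and the ternary relation $xR_iy$, $i\in L$. Add a predicate $P^e$ selecting one point over each copy of $H$.

Each $F^e$ satisfies 3.2(b). The composition law follows from the triangle bound, and $x^+$ can be any point over a later copy of $H$. The set $P^e$ is a dominating $\ll$-chain of type $\kappa_e$.

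By 0.3, there is a structure $W$, with $L$ infinite, satisfying all $\mathcal L$-sentences true in every $W_n$. From now on $L,F^e,P^e$ refer to $W$. Finite orders have no separators, so:

$(*)_1$ No $\mathcal L$-formula defines a separator in $W$.

For $\bar e\in{}^\omega2$, form $W[\bar e]$ by adding sorts $E_j$, $j<\omega$, where $E_j$ is a copy of $(F^{e_j},<,R)$. The copying maps are not named. For fixed $\bar e$, a formula about $W[\bar e]$ translates into one about $W$, by letting the $E_j$-variables range over $F^{e_j}$.

$(*)_2$ If an $\mathcal L$-formula has no free variable of sort $E_j$, its truth value in $W[\bar e]$ does not depend on $e_j$.

[Why? Each instance is an $\mathcal L$-sentence about $W$, so it suffices to check it in $W_n$. There $L$ is finite. Substitute values for its free variables and eliminate the quantifiers over it. No atomic formula now links $E_j$ to another sort.

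By induction, every formula is equivalent, independently of $e_j$, to a Boolean combination of formulas about $E_j$ alone and formulas not mentioning $E_j$. At a quantifier, split into cases according to the truth values of the constituents on the side not containing the bound variables. In our situation the constituents about $E_j$ are sentences, so 3.5 applies.]

Let $I$ be the cut of elements at finite distance from $0$. Define a $\tau$-structure $M$ over $L$ by
$$D_t=\{t\}\times F^0\quad(t\in I),\qquad D_t=\{t\}\times F^1\quad(t\notin I).$$
Let $s$ send $(t,a)$ to $(t+1,a)$. Let $P$ be given by $P^0$ at $0$ and by $P^1$ at $\top$. Then $M\models\psi$, and its solution $Z^*$ is $I$. We show that every $\mathcal L$-formula $\vartheta(t)$, $t\in L$, defines in $M$ a set which is definable in $W$. By $(*)_1$, this finishes the proof.

First rewrite formulas so that each $D$-variable $x$ has an associated $L$-variable $t_x$, its *level*, and ranges over $D_{t_x}$. A quantifier $\exists x\in D$ becomes $\exists t\,\exists x\in D_t$. By 0.4 applied to $\ell$, a cofinality quantifier over $D$ can be expressed using cofinality quantifiers over single fibres and over $L$. So we need only quantifiers over a fibre $D_t$, and quantifiers over $L$-variables which are not levels of free $D$-variables. Levels of free $D$-variables count as free, as does $t$ in a quantifier over $D_t$.

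A *chart* on a finite set $V$ of $L$-variables is a map $\gamma$ from $V\cup\{0,\top\}$ to the sorts $F^0,F^1,E_0,E_1,\dots$, with $\gamma(0)=F^0$ and $\gamma(\top)=F^1$. An assignment in $M$ and a sequence $\bar e$ *fit $\gamma$ at radius $r$* if:

- members of $V\cup\{0,\top\}$ whose values are at distance $\le r$ have the same image under $\gamma$;
- for $t\in V$, the sort $\gamma(t)$ of $W[\bar e]$ and the fibre $D_t$ are copies of the same $F^e$.

In that case, read the value $(t_x,a)$ of $x$ as the element $a$ of the sort $\gamma(t_x)$.

$(*)_3$ For every rewritten formula $\vartheta$ there is $r<\omega$ with the following property. For every chart $\gamma$ on a set containing its free $L$-variables, there is a formula $\vartheta^\gamma$ such that
$$M\models\vartheta\iff W[\bar e]\models\vartheta^\gamma$$
whenever the assignment and $\bar e$ fit $\gamma$ at radius $r$.

We prove this by induction. For atomic formulas take $r=1$, and translate as follows.

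- Formulas about $L$ are unchanged, and $\ell(x)=t$ becomes $t_x=t$.
- If $\gamma(t_x)\neq\gamma(t_y)$, all atomic relations between $x$ and $y$ are false.
- Otherwise, conjoin $t_x=t_y$ to each of $x=y$, $x<y$ and $xR_iy$. Translate $s(x,y)$ as $t_y=t_x+1\wedge x=y$.
- Translate $P(x)$ as $t_x=0\wedge P^0(x)$ if $\gamma(t_x)=F^0$, as $t_x=\top\wedge P^1(x)$ if $\gamma(t_x)=F^1$, and as false otherwise.

Boolean operations are immediate. A quantifier over $D_t$ becomes the same quantifier over $\gamma(t)$.

For quantifiers over $L$, we show how to remove from the chart a variable $t$ which is not the level of a free $D$-variable. Suppose we have translations at radius $r$ for the charts on $V\cup\{t\}$, where $t\notin V$. Given a chart $\gamma$ on $V$, choose $E_j$ outside its range. Form a single formula by the following first order case distinction.

- If $t$ is within distance $r$ of some $t'\in V\cup\{0,\top\}$, use the translation for $\gamma\cup\{t\mapsto\gamma(t')\}$.
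- Otherwise, use the translation for $\gamma\cup\{t\mapsto E_j\}$.

If the assignment and $\bar e$ fit $\gamma$ at radius $2r$, this formula is correct for *every* value of $t$. In the first case, any two choices of $t'$ are within $2r$ of each other, and $D_t,D_{t'}$ are copies of the same $F^e$. So the extended chart is fitted at radius $r$. In the second case, it is fitted after resetting $e_j$ to match $D_t$. By $(*)_2$, resetting $e_j$ does not change the truth value.

Do this once for $\exists t$, or twice for a cofinality quantifier binding two $L$-variables. Then apply the same quantifier in $W[\bar e]$. This proves $(*)_3$.

Finally, apply $(*)_3$ to $\vartheta(t)$ and remove $t$ from the chart in the same way. Since $L$ is infinite, the chart on $V=\emptyset$ is fitted at every radius. Taking $\bar e$ constantly $0$, we get a formula which defines in $W$ the set that $\vartheta$ defines in $M$. By $(*)_1$, this set is not $I$. $\square_{3.1}$
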